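\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,bm}
\newcommand{\R}{\mathbf r}
\newcommand{\K}{\mathbf k}
\newcommand{\Y}{\mathbf y}
\newcommand{\Me}{M_{\rm eff}}
\begin{document}
\begin{frontmatter}
\title{Magnon mass of spinor Bose-Einstein condensates beyond Beliaev theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the effective mass of magnons in a dilute spinor Bose gas at zero temperature through order $na^3$, one order beyond Beliaev theory, together with the logarithmic term of order $(na^3)^{3/2}\ln(na^3)$. The term of order $na^3$ consists of a universal part, given by explicit convergent integrals, and a part proportional to $a^2r_e+6v$, where $r_e$ is the $s$-wave effective range and $v$ is the $p$-wave scattering volume. In the ferromagnetic phase the result holds for any spin and is independent of the magnetic field. In the polar phase, for weak spin-exchange interaction, the same mass factor appears together with a renormalized spin-exchange coupling. The mass enhancement is then field dependent, and it changes sign in the polar phase of $^{87}$Rb. In one dimension our two-loop formula reproduces the Bethe-ansatz result.
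\end{abstract}
\end{frontmatter}

\section{Introduction}
The ground-state properties of a dilute Bose gas of density $n$ and scattering length $a$ can be expanded in the gas parameter $x=na^3$. For the energy, the mean-field value is followed by the Lee-Huang-Yang correction of relative order $\sqrt x$~\cite{LHY}, by Wu's logarithm~\cite{Wu}, and by a term of order $x$ that contains a three-body parameter~\cite{BN,BHH}. For the excitation spectrum, Beliaev obtained the correction of order $\sqrt x$ to the Bogoliubov result~\cite{Beliaev}.

A spinor condensate also supports magnons, whose effective mass $\Me$ in the ferromagnetic phase equals the atomic mass $M$ at the mean-field level. Phuc, Kawaguchi and Ueda~\cite{PKU} extended Beliaev theory to spin 1 and reported $M/\Me=1-49\sqrt x/(45\sqrt\pi)$, with the same enhancement factor in the polar phase. The mass was later measured by magnon interferometry~\cite{Marti}. The problem is closely related to that of the Bose polaron~\cite{Utesov}, for which second-order perturbation theory gives $64/45$ in place of $49/45$~\cite{Casteels,Christensen}. Christensen, Levinsen and Bruun~\cite{Christensen} reached third order in the impurity-boson scattering length, but treated the bath in the Bogoliubov approximation. For a magnon the two scattering lengths coincide, so the omitted interactions among phonons are as large as the third-order term. Two-phonon corrections to an impurity mass have also been computed for liquid helium~\cite{Fabrocini,Panochko}, and the one-dimensional problem has been solved exactly~\cite{Ristivojevic}. To our knowledge, the complete term of order $x$ in three dimensions has not been obtained.

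In this study, we derive that term and the logarithm that follows it. For the ferromagnetic phase we find
\begin{equation}
\begin{split}
D\equiv\frac{M}{\Me}={}&1-\frac{64}{45\sqrt\pi}\sqrt x-Cx+\pi n\,(a^2r_e+6v)\\
&-\frac{256\,(4\pi-3\sqrt3)}{15\sqrt\pi}\,x^{3/2}\ln x+O(x^{3/2}),
\end{split}
\label{main}
\end{equation}
where $r_e$ is the effective range, $v$ is the $p$-wave scattering volume, and $C\simeq11.7$ is universal. The constant $C$ is defined exactly by Eq.~\eqref{C}. Its decimal value comes from low-order Gaussian quadratures carried out by hand, with no rigorous error bound. The derivation is a systematic perturbation expansion of the usual kind for dilute gases; we do not prove mathematical bounds on the remainder. We also show how $D$ enters the spectrum of the polar phase.

The paper is arranged as follows. Section~\ref{formalism} expresses the mass through correlations of the spinless ground state. Section~\ref{second} recovers the Beliaev-order result and explains the difference between the two published coefficients. Section~\ref{third} derives the new terms, and Section~\ref{spectra} gives the spectra in both phases. Section~\ref{conclusion} concludes. The longer calculations and three independent checks are collected in the Appendices.

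\section{Ground-state formalism for magnons}\label{formalism}
\subsection{Hamiltonian}
We consider $N$ spin-1 bosons in a periodic box and set $\hbar=2M=1$:
\begin{equation}
H=\sum_i\left(-\nabla_i^2+q_BF_{z,i}^2\right)+\sum_{i<j}\sum_{\mathcal F=0}^{2}V_{\mathcal F}(r_{ij})P^{ij}_{\mathcal F}.
\end{equation}
Here $q_B$ is the quadratic Zeeman coefficient, $P_{\mathcal F}$ projects a pair onto total spin $\mathcal F$, and the potentials are short ranged. The channels $\mathcal F=0,2$ scatter in even partial waves, and $\mathcal F=1$ in odd ones. The phase shifts of the channels $\mathcal F=2$ and $1$ define
\begin{equation}
k\cot\delta_0=-1/a+r_ek^2/2+\cdots,\qquad k^3\cot\delta_1=-1/v+\cdots.
\end{equation}
We count $r_e$ and $|v|^{1/3}$ as being of order $a$.

The orbital part of the fully polarized state is the ground state $\Psi_0=e^W$ of the spinless Hamiltonian $H_0$ with potential $V\equiv V_2$. A one-magnon state has one atom in the sublevel $0$ and all others in the sublevel $1$. No pair then has $\mathcal F=0$, and the Zeeman term merely shifts the energy by $-q_B$. The mass is therefore exactly independent of $V_0$ and $q_B$. If $V_1=V_2$, the amplitude for atom 1 to be the flipped one obeys the Schr\"odinger equation of $H_0$, symmetric in the other atoms. We treat this case first and restore $V_1-V_2$ in Section~\ref{short}.

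\subsection{Variational principle}
Write the amplitude with momentum $p$ along $z$ as $\Psi_0e^{ipz_1}(1-ip\chi+\cdots)$, with $\chi$ real and translation invariant. Let $\langle\cdots\rangle$ be the average with weight $\Psi_0^2$. To order $p^2$, the energy above the gap is $p^2\langle\sum_i|\nabla_i(z_1-\chi)|^2\rangle$. Hence
\begin{equation}
1-D=\max_\chi Q[\chi],\qquad Q[\chi]=2\langle\partial_{z_1}\chi\rangle-\Big\langle\sum_i|\nabla_i\chi|^2\Big\rangle .
\end{equation}
This is the backflow principle~\cite{FC,Owen}, or equivalently the variational formula for a self-diffusion constant~\cite{KV}. Integration by parts gives $Q=2\langle\chi J\rangle-\langle\chi\mathcal L\chi\rangle$, where
\begin{equation}
J=-2\partial_{z_1}W,\qquad \mathcal L=-\sum_i\left(\nabla_i^2+2\nabla_iW\cdot\nabla_i\right).
\end{equation}
Completing the square, we have for every trial function
\begin{equation}
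1-D=Q[\chi]+\langle R\,\mathcal L^{-1}R\rangle,\qquad R=J-\mathcal L\chi .
\label{square}
\end{equation}
Since the last term is quadratic in $R$, a leading-order trial function suffices for the next-order mass.

\subsection{Collective variables}
Let $n[1+\sigma(\R)]$ be the local density and $\hat\phi=n^{-1}\delta/\delta\sigma$. The chain rule gives the Bogoliubov-Zubarev form~\cite{BZ}
\begin{equation}
H_0=-n\int(1+\sigma)\left[\nabla^2\hat\phi+(\nabla\hat\phi)^2\right]+\frac{n^2}{2}\iint\sigma V\sigma+\text{const}.
\label{BZ}
\end{equation}
We expand in $1/n$ at fixed $nV(k)$, so that $\sigma=O(n^{-1/2})$. In a dilute gas, each power of $1/n$ becomes a power of $\sqrt x$. We keep the dimension $d$ general and define
\begin{equation}
\begin{gathered}
\alpha=\sqrt{1+2nV(k)/k^2},\qquad E=k^2\alpha,\qquad \beta=\alpha-1,\\
S=1/\alpha,\qquad s=1-S,\qquad t=(1-S)/(1+S).
\end{gathered}
\end{equation}
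Subscripts $1,2,3$ on these functions refer to momenta with $\K_1+\K_2+\K_3=0$. We write $\int_k=\int d^dk/(2\pi)^d$, $\int_{12}=\int_{k_1}\int_{k_2}$, and $c_{12}=\hat\K_1\cdot\hat\K_2$.

The quadratic and cubic terms of the Schr\"odinger equation for $e^W$ give
\begin{gather}
W=-\frac n4\int_k\beta\,|\sigma_{\K}|^2-\frac n{12}\int_{12}w\,\sigma_1\sigma_2\sigma_3+\cdots,\label{W}\\
w=\frac U\Omega,\qquad U=\sum_{i<j}\K_i\cdot\K_j\,\beta_i\beta_j,\qquad\Omega=E_1+E_2+E_3 .
\end{gather}
The weight of $\sigma$ is $e^{2W}$ times the ideal-gas factor $\exp[-n\int(\sigma^2/2-\sigma^3/6+\cdots)]$. The triplet structure factor is thus, to leading order,
\begin{equation}
\bar S^{(3)}=S_1S_2S_3(1-w).
\label{S3}
\end{equation}
The pair structure factor is needed to one further order (\ref{appS}):
\begin{equation}
\bar S(k_3)=S_3+\frac1{4nE_3}\int_{k_1}\frac{\partial G}{\partial\alpha_3},\qquad G=S_1S_2S_3\left(2U-\frac{U^2}{\Omega}\right).
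\label{dS}
\end{equation}

\section{Second-order approximation--Beliaev theory}\label{second}
Take the trial function
\begin{equation}
\chi_1=\sum_{j\ne1}h(\R_1-\R_j),\qquad h(\R)=\frac in\int_k\frac{k_zt}{k^2}e^{i\K\cdot\R}.
\end{equation}
In terms of the pair and triplet distribution functions $g$ and $g_3$,
\begin{equation}
Q[\chi_1]=n\int g\left(2\partial_zh-2|\nabla h|^2\right)-n^2\iint g_3\,\nabla h(\R_{12})\cdot\nabla h(\R_{13}).
\label{Qreal}
\end{equation}
The Fourier transform of $n(g-1)$ is $\bar S-1$, and that of the connected part of $n^2g_3$ is $\bar S^{(3)}-\bar S_1-\bar S_2-\bar S_3+2$. The integral of $\nabla h$ over the box vanishes. Averaging over the direction of $z$, we obtain without approximation
\begin{equation}
\begin{split}
Q[\chi_1]={}&\frac1{dn}\int_k\left[2t(1-\bar S)-t^2(1+\bar S)\right]\\
&-\frac1{dn^2}\int_{12}t_1t_2c_{12}^2\left(\bar S^{(3)}+\bar S_3-\bar S_1-\bar S_2\right).
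\end{split}
\label{Qk}
\end{equation}
Our choice of $t$ maximizes the first line at $\bar S=S$, which gives $1-D=(dn)^{-1}\int_kst$ at leading order.

For the dilute gas in $d=3$, we replace $nV(k)$ by $\mu=8\pi an$ and choose the unit of length so that $\mu=2$. Then $1/n=(4\pi)^{3/2}\sqrt x$. The substitution $k=1/y-y$, with $0<y<1$, makes all functions rational:
\begin{equation}
t=y^2,\quad E=\frac1t-t,\quad s=\frac{2t}{1+t},\quad \beta k=2y,\quad k^2|dk|=\frac{(1-t)^2(1+t)}{t^2}\,dy .
\label{y}
\end{equation}
It follows that $\int k^2st\,dk=16/15$ and
\begin{equation}
1-D=\frac{8}{45\pi^2n}=\frac{64}{45\sqrt\pi}\sqrt x .
\label{one}
\end{equation}

This is the polaron value~\cite{Casteels,Christensen}. The difference from Ref.~\cite{PKU} can be accounted for exactly. Appendix E of that work expands in $p$ an integrand containing the subtraction term $\mu^2/(4nE_{|\mathbf q-\mathbf p|})$, which behaves as $1/(2n|\mathbf q-\mathbf p|)$ near $\mathbf q=\mathbf p$. Differentiating under the integral sign misses the delta function in the Laplacian of this term. The missing contribution is $-p^2/(24\pi^2n)=-p^2\sqrt x/(3\sqrt\pi)$, and $49/45+1/3=64/45$.

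\section{Third-order approximation--beyond Beliaev theory}\label{third}
\subsection{Two-loop contribution}
We next evaluate the last term of Eq.~\eqref{square}. With $\phi=n^{-1}\delta W/\delta\sigma$, we have $\nabla_iW=\nabla\phi(\R_i)$. Equation~\eqref{W} gives, for $\mathbf K=\K_1+\K_2$,
\begin{equation}
\phi_{\mathbf K}=-\tfrac12\beta_K\sigma_{\mathbf K}-\tfrac14\int_{k_1}w\,\sigma_1\sigma_2+\cdots .
\end{equation}
The function $\chi_1=i\int_k(k_zt/k^2)\sigma_{\K}e^{i\K\cdot\R_1}$ depends on $\R_1$ and on $\sigma$. The operator $\mathcal L$ acts on the first as $-\nabla_1^2-2\nabla\phi(\R_1)\cdot\nabla_1$, and on the second as
\begin{equation}
\mathcal L\sigma=-\nabla^2\sigma+2\nabla\cdot[(1+\sigma)\nabla\phi].
\end{equation}
The terms of $R$ linear in $\sigma$ cancel at leading order, because $(2+\beta)t=\beta$. The quadratic terms are
\begin{gather}
R=\frac i2\int_{12}\Gamma_z\,\sigma_1\sigma_2\,e^{i(\K_1+\K_2)\cdot\R_1},\\
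\bm\Gamma=\K_1\!\cdot\K_2\left(\beta_2t_1\frac{\K_1}{k_1^2}+\beta_1t_2\frac{\K_2}{k_2^2}\right)-\left[\frac{t_3U'}{k_3^2}+(1-t_3)w\right]\K_3 ,
\end{gather}
where $U'=\partial U/\partial\alpha_3=\K_3\cdot(\beta_1\K_1+\beta_2\K_2)$. The first part of $\bm\Gamma$ comes from the drift of atom 1, and the second from $J$ and the drift of the other atoms.

The remaining terms of $R$ are $O(n^{-3/2})$ and do not affect $D$ at order $n^{-2}$. At this order the average is Gaussian, with $\langle|\sigma_{\K}|^2\rangle\propto S/n$, and $\mathcal L$ acts on each component of $R$ as multiplication by
\begin{equation}
\Delta=E_1+E_2+k_3^2 .
\end{equation}
Thus $\langle R\mathcal L^{-1}R\rangle=(2dn^2)^{-1}\int_{12}S_1S_2\bm\Gamma^2/\Delta$. Inserting Eqs.~\eqref{S3} and \eqref{dS} into Eq.~\eqref{Qk}, we find that the two-loop term of $1-D$ is $(dn^2)^{-1}\int_{12}\mathcal I$, with
\begin{equation}
\mathcal I=-\frac{2t_3+t_3^2}{4E_3}\frac{\partial G}{\partial\alpha_3}-t_1t_2c_{12}^2\left[S_1S_2S_3(1-w)+S_3-S_1-S_2\right]+\frac{S_1S_2\bm\Gamma^2}{2\Delta}.
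\label{two}
\end{equation}

\subsection{Contact limit}\label{contact}
Differentiating $G$ gives
\begin{equation}
\frac{\partial G}{\partial\alpha_3}=S_1S_2S_3\left[2U'(1-w)+k_3^2w^2-S_3U(2-w)\right].
\end{equation}
Since $S\beta=s$, the terms without $w$ add up to
\begin{equation}
S_3^2\left[s_1s_2(k_1^2+k_2^2+k_3^2)+2\K_3\cdot(s_1\K_1+s_2\K_2)\right].
\end{equation}
The second term in the bracket integrates to zero. The first diverges linearly when $V(k)$ is constant. This divergence is removed by eliminating $V(0)$ in favor of $a$. Indeed, $nV(0)=\mu+(\mu^2/2n)\int_kk^{-2}$ and $\partial S/\partial\mu=-S^2/E$, so $4/k_1^2+4/k_2^2$ is subtracted from the bracket.

Let $\Y_i=y_i\hat\K_i$, $u=\Y_1\cdot\Y_2$ and $m=\Y_3\cdot(\Y_1+\Y_2)$. Equation~\eqref{y} gives
\begin{equation}
w=\frac{4(u+m)}\Omega,\qquad\bm\Gamma=2u(\Y_1+\Y_2)-(2m+k_3^2w)\Y_3 .
\label{Gy}
\end{equation}
In three dimensions $\int_{12}=(8\pi^4)^{-1}\int d\Pi$, where $d\Pi=k_1k_2k_3\,dk_1dk_2dk_3$ and the $k_i$ are the sides of a triangle. With $\psi=(2t+t^2)S^2/E$, the two-loop term of $1-D$ becomes
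\begin{gather}
\frac{8x}{3\pi}(I_0+I_w),\qquad I_0=\int d\Pi\,\mathcal I_0,\qquad I_w=\int d\Pi\,\mathcal I_w,\label{I}\\
\mathcal I_0=-\frac{\psi_3}4\left[s_1s_2\sum_ik_i^2-\frac4{k_1^2}-\frac4{k_2^2}\right]+u^2\left[s_3(1+S_1S_2)-s_1s_2\right],\label{I0}\\
\mathcal I_w=S_1S_2S_3\,w\left\{u^2-\frac{2t_3+t_3^2}{(1+t_3)^2}\left[t_3u-m+\frac{1-t_3^2}4w\right]\right\}+\frac{S_1S_2\bm\Gamma^2}{2\Delta}.\label{Iw}
\end{gather}

The integral $I_w$ converges absolutely. Each of the two terms of $I_0$ diverges logarithmically, so the way they are combined matters. Both divergences arise from the pair integral in Eq.~\eqref{Qreal}, at distances far below the healing length $\xi$. There $h\to-(a/2)\cos\theta$ and $g\to1-2a/r+a^2/r^2$, while the angular averages of $2\partial_zh$ and $-2|\nabla h|^2$ are $-2a/(3r)$ and $-a^2/(3r^2)$. The two products of order $a^3/r^3$ cancel.

Each of these products pairs $1/r$ with $1/r^2$. They therefore also cancel pointwise in the Fourier variable of $g$, which is $k_3$. Consequently $I_0$ converges when the $k_3$ integral is done last, and it then corresponds to extending the real-space integral to $r=0$. We adopt this prescription.

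\subsection{Short-distance contribution}\label{short}
Configurations in which atom 1 is within a distance of order $a$ of another atom have probability $O(x)$. The loop expansion does not describe them, so we solve this region separately and match. A close pair not containing atom 1 changes $\bar S$ only by $O(x)$ beyond the replacement of $V$ by $a$, and hence changes $D$ by $O(x^{3/2})$.

For $r\ll\xi$ we have $g=f^2$, where $-2\nabla^2f+V_2f=0$ and $f=1-a/r$ outside the potential. Medium corrections to the contribution of this region are of relative order $\sqrt x$. Put $Z=z-2h$, where $h$ now denotes a general pair backflow function. The pair integral in Eq.~\eqref{Qreal} becomes $\frac n2\int f^2-n\mathcal E[Z,Z]$, with
\begin{equation}
\mathcal E[Z,Z']=\int f^2\left[\tfrac12\nabla Z\cdot\nabla Z'+\tfrac14(V_1-V_2)ZZ'\right].
\end{equation}
We have restored $V_1-V_2$ here. It acts on the part of the amplitude that is antisymmetric in the pair, which is $ipZ\Psi_0/2$.

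The form $\mathcal E$ is stationary when $(-2\nabla^2+V_1)(fZ)=0$. Outside the potential the solution is
\begin{equation}
fZ=(r-3v/r^2)\cos\theta .
\end{equation}
The trial function $\chi_1$ corresponds to $Z_0=(r+a)\cos\theta$, and $Z-Z_0=O(a^2/r)$. The residual term of Eq.~\eqref{square} therefore adds $n\mathcal E[Z-Z_0,Z-Z_0]$. By the equation for $Z$, the combination needed inside a sphere of radius $r_0$, with $a\ll r_0\ll\xi$, is a surface term:
\begin{equation}
\begin{split}
\mathcal E[Z_0,Z_0]-\mathcal E[Z-Z_0,Z-Z_0]&=\tfrac12\oint f^2(2Z_0-Z)\,\partial_rZ\\
&=\frac{2\pi}3\left(r_0^3-ar_0^2-3a^2r_0+a^3+9v\right)+O(a^4/r_0).
\end{split}
\end{equation}
Bethe's formula for the effective range~\cite{Bethe} gives
\begin{equation}
\tfrac12\int_{r<r_0}f^2=\frac{2\pi}3\left[(r_0-a)^3+a^3\right]-\pi a^2r_e .
\end{equation}
The sphere thus contributes to $1-D$ the amount
\begin{equation}
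n\left[-\frac{4\pi}3ar_0^2+4\pi a^2r_0\right]-\frac{2\pi}3x-\pi n(a^2r_e+6v).
\label{inner}
\end{equation}
The bracket is the integral of $-2a/(3r)+a^2/r^2$ over the sphere. This is precisely the short-distance integrand of the loop expansion, which Eqs.~\eqref{one} and \eqref{I} already include down to $r=0$. Only the last two terms of Eq.~\eqref{inner} are to be added.

This gives the order-$x$ terms of Eq.~\eqref{main}, with
\begin{equation}
C=\frac8{3\pi}(I_0+I_w)-\frac{2\pi}3 .
\label{C}
\end{equation}
In \ref{appC} we find $I_0\simeq15.85$ and $I_w\simeq0.39$, so that $C\simeq11.7$.

\subsection{Logarithmic correction}
The logarithm at the next order follows from the renormalization-group argument of Refs.~\cite{BN,BHH}. In the low-energy effective theory, the two-body couplings do not run logarithmically. The lowest coupling that does is the three-body contact interaction, which produces the logarithm in the energy density~\cite{LHY,Wu,BN}
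\begin{equation}
\varepsilon(n)=4\pi an^2\left[1+\frac{128}{15\sqrt\pi}\sqrt x+\frac83(4\pi-3\sqrt3)\,x\ln x+O(x)\right].
\label{eos}
\end{equation}
Since $D$ cannot depend on the renormalization scale, its leading logarithm is fixed by the lowest-order term containing this coupling.

Three atoms at one point have a symmetric spin state. With at most one spin lowered, that state has maximal total spin, so the three-body interaction depends only on the total density. It leaves $D$ unchanged at the mean-field level. At one loop it enters only through the replacement $\mu\to n\varepsilon''(n)$, which by Eq.~\eqref{eos} multiplies $\mu$ by $1+8(4\pi-3\sqrt3)x\ln x$. The one-loop term is proportional to $\mu^{3/2}/n$, so Eq.~\eqref{one} is multiplied by $1+12(4\pi-3\sqrt3)x\ln x$. This is the logarithmic term of Eq.~\eqref{main}.

\section{Energy spectra of magnons}\label{spectra}
In this section we restore $\hbar$ and $M$, and write $\epsilon_p=\hbar^2p^2/2M$.

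\subsection{Ferromagnetic phase}
At long wavelengths $\hbar\omega=D\epsilon_p-q_B$, with $D$ given by Eq.~\eqref{main}. For spin $F$, a pair in the one-magnon sector has $\mathcal F=2F$ or $2F-1$. The derivation is unchanged if $a$ and $r_e$ are taken from the first channel and $v$ from the second, and the gap becomes $-(2F-1)q_B$.

The universal part of the result is
\begin{equation}
\Me/M\simeq1+0.802\sqrt x+12.3\,x .
\end{equation}
For comparison, the third-order polaron term of Ref.~\cite{Christensen}, which omits interactions among phonons, gives $9.3\,x$ at equal scattering lengths. The range term is of the same order. For hard spheres, $r_e=2a/3$ and $v=a^3/3$, so it changes the coefficient of $x$ in $D$ from $-11.7$ to $-3.3$.

The experiment of Ref.~\cite{Marti} had a peak value $x\simeq2.2\times10^{-5}$. The three universal corrections in Eq.~\eqref{main} are then $-3.8\times10^{-3}$, $-2.6\times10^{-4}$ and $+0.8\times10^{-4}$. The new terms cannot explain the measured mass shift of $3.8\%$, which is consistent with its attribution to dipolar forces~\cite{Marti,Saito}.

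\subsection{Polar phase}
Write the interaction as $V+V_s\,\mathbf F_i\cdot\mathbf F_j$. To first order in $V_s$, the scattering length of $V$ is $a=(a_0+2a_2)/3$, where $a_{\mathcal F}$ are the channel scattering lengths. The usual couplings are $c_0=4\pi\hbar^2a/M$ and $c_1=4\pi\hbar^2(a_2-a_0)/3M$. We work to leading order in $c_1/c_0$, $q_B/c_0n$ and $\epsilon_p/c_0n$, without expanding in $x$.

For $V_s=q_B=0$ the Hamiltonian is SU(3) invariant. The states $\Psi_0\otimes\zeta^{\otimes N}$ are degenerate for all unit spinors $\zeta$, and both magnons have energy $D\epsilon_p$. First-order perturbation theory in this multiplet gives the long-wavelength Lagrangian per atom,
\begin{equation}
i\hbar\zeta^\dagger\partial_t\zeta-\frac{\hbar^2D}{2M}\left(|\nabla\zeta|^2-|\zeta^\dagger\nabla\zeta|^2\right)-q_B\zeta^\dagger F_z^2\zeta-\frac{\tilde c_1n}2(\zeta^\dagger\mathbf F\zeta)^2,
\label{lag}
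\end{equation}
where $\tilde c_1=\int V_s\,g\,d^3r$. The first coefficient is fixed by the SU(3) charge density~\cite{WM}, and the second by the magnon energy.

By the Hellmann-Feynman theorem, $\tilde c_1n^2/2$ is the first-order change of $\varepsilon$ under $V\to V+V_s$. This change shifts $a$ by $(a_2-a_0)/3$, so Eq.~\eqref{eos} gives
\begin{equation}
\frac{\tilde c_1}{c_1}=1+\frac{64}{3\sqrt\pi}\sqrt x+\frac{32}3(4\pi-3\sqrt3)\,x\ln x+O(x).
\label{c1}
\end{equation}
The $\sqrt x$ term agrees with the correction to a spin-2 ferromagnetic gap in Eq.~(35) of Ref.~\cite{PKU2}, once the condensate density there is expressed through $n$.

Spin conservation prevents the sublevels $\pm1$ from mixing linearly with phonons. Expanding Eq.~\eqref{lag} about $\zeta=(0,1,0)$, we obtain
\begin{equation}
\hbar\omega=\sqrt{(D\epsilon_p+q_B)(D\epsilon_p+q_B+2\tilde c_1n)} .
\end{equation}
The gap $E_g$ and the mass are therefore
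\begin{equation}
E_g=\sqrt{q_B(q_B+2\tilde c_1n)},\qquad\frac M{\Me}=D\,\frac{q_B^2+E_g^2}{2q_BE_g}.
\label{polar}
\end{equation}
When the mass is expressed through the physical gap, the factor $D$ of Eq.~\eqref{main} is common to both phases.

At fixed microscopic parameters the enhancement is not common to both phases. Relative to the Bogoliubov mass $M_{\rm B}$, and to order $\sqrt x$,
\begin{equation}
\frac{\Me}{M_{\rm B}}=1+\frac{64}{45\sqrt\pi}\sqrt x\left[1-\frac{15(c_1n)^2}{(q_B+c_1n)(q_B+2c_1n)}\right].
\label{polar2}
\end{equation}
The second term in the bracket comes from self-energies of order $c_1n\sqrt x$, which were dropped in Ref.~\cite{PKU}. They are not negligible for $q_B\sim|c_1|n$. For $^{87}$Rb, where $c_1<0$, Eq.~\eqref{polar2} holds when $q_B-2|c_1|n\gg\sqrt x\,|c_1|n$. In this range, quantum fluctuations make the magnon lighter whenever $q_B<\frac12(3+\sqrt{61})|c_1|n\simeq5.4|c_1|n$.

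\section{Conclusion}\label{conclusion}
We have obtained the magnon mass of a dilute spinor Bose gas through orders $x$ and $x^{3/2}\ln x$. The order-$x$ term is determined entirely by two-body data. In addition to a universal constant, it contains the effective range and the $p$-wave scattering volume of a spin channel that plays no role in Beliaev theory. In the polar phase, the same factor relates the mass to the physical gap, while the renormalized spin-exchange coupling makes the enhancement field dependent. The nonlogarithmic term of order $x^{3/2}$, which involves the three-body parameter, remains to be calculated.

\appendix
\section{One-loop structure factor}\label{appS}
Introduce ladder operators by
\begin{equation}
\sigma_{\K}=\sqrt{S/n}\,(b_{\K}+b^\dagger_{-\K}),\qquad\hat\phi_{\K}=\tfrac12\sqrt{S/n}\left[(\alpha+1)b_{\K}-(\alpha-1)b^\dagger_{-\K}\right].
\end{equation}
The quadratic part of Eq.~\eqref{BZ} becomes $\sum Eb^\dagger b$ plus a constant. The only other term is $-n\int\sigma(\nabla\hat\phi)^2$. Its amplitude for creating three phonons is $\frac12\sqrt{S_1S_2S_3/n}\;U$. The amplitude for annihilating them has $U$ replaced by
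\begin{equation}
\sum_{i<j}\K_i\cdot\K_j(\alpha_i+1)(\alpha_j+1)=U-2\Omega .
\end{equation}
Second-order perturbation theory gives the two-loop energy density
\begin{equation}
-\frac16\int_{12}\frac{S_1S_2S_3}{4n}\,\frac{U(U-2\Omega)}\Omega=\frac1{24n}\int_{12}G .
\end{equation}
Under a variation of the potential with $\delta V(0)=0$, we have $\delta\varepsilon=\frac n2\int_k(\bar S-1)\delta V$ and $\delta\alpha=n\,\delta V/E$. Since $G$ is symmetric in its three momenta, Eq.~\eqref{dS} follows.

\section{Evaluation of the constant $C$}\label{appC}
\subsection{The integral $I_0$}
The identity $k^2s=2-4s+2t$ gives
\begin{equation}
s_1s_2\sum_ik_i^2=2s_1+2s_2+(k_3^2-8)s_1s_2+2t_1s_2+2s_1t_2 .
\end{equation}
The first two terms, combined with the subtraction in Eq.~\eqref{I0}, factorize. So does the term $-u^2s_1s_2$. Equation~\eqref{y} yields $\int(k^2s-2)dk=-16/3$ and $\int k^2\psi\,dk=4/5$. Therefore
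\begin{gather}
I_0=\frac{128}{15}-\frac23\left(\frac{16}{15}\right)^2+\lim_{\Lambda\to\infty}\left(B-\frac A4\right),\\
A=\int d\Pi\,\psi_3\left[(k_3^2-8)s_1s_2+4t_1s_2\right],\qquad B=\int d\Pi\,u^2s_3(1+S_1S_2),
\end{gather}
where $A$ and $B$ are restricted to $k_3<\Lambda$.

Let a bar denote the average over $\kappa=2\sin\vartheta$, with $\vartheta$ uniform on $(0,\pi/2)$. Put $X=\kappa^2$ and $\tau=2-X/2$. From $1/E=\overline{1/(k^2+X)}$, the functions $s$, $t$ and $t^2$ have the form $\overline{\rho/(k^2+X)}$, with $\rho=X$, $X\tau$ and $X\tau(2-X)$, respectively. For three such functions, define the symmetric bracket
\begin{equation}
[f,g,h]\equiv\int_{k_3<\Lambda}d\Pi\,f_1g_2h_3=\frac{\pi^2}2\,\overline{\rho_f(\kappa_1)\rho_g(\kappa_2)\rho_h(\kappa_3)\ln\frac\Lambda\Sigma}+o(1),
\label{bracket}
\end{equation}
where $\Sigma=\kappa_1+\kappa_2+\kappa_3$. The equality holds because the $k_1,k_2$ integral of two poles is $\pi\arctan[k_3/(\kappa_1+\kappa_2)]$.

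Let a dot denote $k\,d/dk$. Then
\begin{equation}
\psi=s-t+\dot s/4,\qquad(k^2-8)\psi=-11s+12t-t^2-3\dot s,\qquad\dot t=2t-2s .
\end{equation}
Rescaling all momenta in Eq.~\eqref{bracket} gives
\begin{equation}
[\dot f,g,h]+[f,\dot g,h]+[f,g,\dot h]=-6[f,g,h]+\tfrac12\pi^2\bar\rho_f\bar\rho_g\bar\rho_h .
\end{equation}
Hence $[s,s,\dot s]=-2[s,s,s]+4\pi^2/3$ and $[t,s,\dot s]=[s,s,s]-4[t,s,s]+\pi^2$. It follows that
\begin{gather}
\begin{split}
A&=-4[s,s,s]+12[t,s,s]-4[t,t,s]-[t^2,s,s]-3\pi^2\\
&=4\pi^2\ln\Lambda-\tfrac12\pi^2L_A-3\pi^2,
\end{split}\\
L_A=\overline{X_1X_2X_3\left[\tau_1(2+X_1+2X_2)-4\right]\ln\Sigma}.
\end{gather}

For $B$, write $u^2=(\K_1\cdot\K_2)^2t_1t_2/(k_1^2k_2^2)$. The functions $t/k^2$ and $St/k^2$ are integrals of $1/(k^2+X)$ against two signed measures: $\nu$, a unit mass at $\kappa=0$ minus the density $\tau$, and $\nu'$, the density $\tau-1$. Both have zero total mass, so terms independent of $\kappa_1$ or of $\kappa_2$ may be dropped.

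With $P=k_3^2+X_1+X_2$ and $\kappa_{12}=\kappa_1+\kappa_2$, the $k_1,k_2$ integral of two poles with numerator $(\K_1\cdot\K_2)^2$ is then
\begin{equation}
\frac\pi4\left[P^2\arctan(k_3/\kappa_{12})+k_3P\kappa_{12}\right].
\end{equation}
Integrating against $k_3\,dk_3/(k_3^2+X_3)$ and putting $\delta=X_1+X_2-X_3$, we obtain
\begin{equation}
\frac{\pi^2}8\left[\delta^2\ln\frac\Lambda\Sigma+\frac{X_1X_2}2+\kappa_1\kappa_2(\delta-\kappa_3\kappa_{12})\right].
\end{equation}
This is to be integrated against $\nu\otimes\nu+\nu'\otimes\nu'$ in $(\kappa_1,\kappa_2)$, and averaged with weight $X_3$ in $\kappa_3$. The moments of $(\kappa,\kappa^2,\kappa^3)$ are $(-8/3\pi,-1,-64/15\pi)$ for $\nu$ and $(-4/3\pi,-1,-32/5\pi)$ for $\nu'$. Also $\overline X=2$, $\overline{\kappa^3}=32/3\pi$ and $\overline{X^2}=6$. Denoting by $L_B$ the integral of $\delta^2\ln\Sigma$ with these weights, we find
\begin{gather}
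B=\pi^2\ln\Lambda-\frac{\pi^2}8L_B+\frac{\pi^2}4-\frac{332}{45},\\
I_0=\pi^2+\frac{268}{675}+\frac{\pi^2}8(L_A-L_B).
\end{gather}

The four-point Gaussian rule for the bar average has the following nodes and weights:
\begin{equation}
\begin{array}{c|cccc}
\kappa&0.149117&0.711297&1.432512&1.930384\\
\text{weight}&0.119461&0.239332&0.306470&0.334737
\end{array}
\end{equation}
It gives $L_A\simeq11.075$. Expanding $\ln\Sigma$ in central moments gives the same value. It also gives $L_B\simeq15.174-20.961+12.333\simeq6.547$, where the three terms contain zero, one and two factors of the point mass. Thus $I_0\simeq15.85$.

\subsection{The integral $I_w$}
Order the sides as $k_a\le k_b\le k_c$, and put $y_b=\lambda y_a$ and $k_c=k_b+\eta k_a$. Then
\begin{equation}
I_w=\int_0^1dt_a(1-t_a)^3\int_0^1d\lambda\int_0^1d\eta\,K,\qquad K=\frac{k_ak_c(1-t_a^2)(1-t_b^2)}{(1-t_a)^3y_a^3y_b^3}\sum\mathcal I_w,
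\end{equation}
where the sum runs over the three choices of $k_3$. We use the two-point Gauss-Jacobi rule in $t_a$, with weights $0.1831$ and $0.0669$. In $\lambda$ and $\eta$ we use the three-point Gauss-Legendre rule, with weights $(5,8,5)/18$. The values of $K$ are
\begin{equation}
\begin{array}{c|rrr|rrr}
&\multicolumn{3}{c|}{t_a=0.10129}&\multicolumn{3}{c}{t_a=0.47014}\\
\lambda\backslash\eta&0.1127&0.5&0.8873&0.1127&0.5&0.8873\\\hline
0.1127&0.106&0.442&1.391&0.039&0.428&1.397\\
0.5&3.050&0.704&0.579&1.133&0.294&0.292\\
0.8873&10.22&2.797&0.040&2.403&1.018&-0.163
\end{array}
\end{equation}
They give $I_w\simeq0.39$. This rule is coarse, but an error of $10\%$ in $I_w$ would change $C$ by only $0.03$.

\section{Checks}
\subsection{One dimension}
For $d=1$ and $\mu=2$, let $y_i=k_i\beta_i/2$ carry the sign of $k_i$, and let $e_1,e_2,e_3$ be the elementary symmetric polynomials of the $y_i$. Momentum conservation reads $e_2=e_1e_3$. It implies
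\begin{equation}
U=4e_2,\qquad w=-\frac{2e_3^2}{1-e_3^2},\qquad\Gamma=\tfrac12k_3w\Delta .
\end{equation}
The vertex vanishes with $\Delta$, as expected in an integrable model. Substituting in Eq.~\eqref{two} and summing over cyclic permutations gives the rational identity
\begin{equation}
\begin{split}
\sum_{\rm cyc}\mathcal I-\tfrac18(\mu\partial_\mu-2)G&=S_1S_2S_3\left[(1-w)e_2(3-e_2)+e_1^2e_2\right]-\sum_{\rm cyc}t_1t_2(S_3-S_1-S_2)\\
&=\sum_{i\ne j}\left(\frac{2y_i^3y_j^3}{1+t_i}-y_i^3y_j\right).
\end{split}
\end{equation}
The last line consists of products of odd functions of independent momenta and integrates to zero. By dimensional analysis, $(\mu\partial_\mu-2)G$ is a total divergence. Its surface term vanishes because $\sum_{i<j}(k_ik_j)^{-1}=0$.

The two-loop term is therefore zero, and $D=1-2\sqrt\gamma/(3\pi)+O(\gamma^{3/2})$, where $\gamma=1/n^2$ is the Lieb-Liniger parameter in our units. This agrees with the exact formula $D=-\gamma^2\,d[e(\gamma)/\gamma^2]/d\gamma$~\cite{Ristivojevic}, in which $e(\gamma)=\gamma-4\gamma^{3/2}/(3\pi)+O(\gamma^2)$ is the Lieb-Liniger energy and its $\gamma^2$ term drops out.

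\subsection{Sound velocity}
For $d=3$ and $k_3\to0$, we have $u\to-t_1$, $m\to0$ and $w\to-2t_1/E_1$. Equation~\eqref{dS}, renormalized as in Section~\ref{contact}, gives
\begin{equation}
\frac{\bar S}S-1\to-\frac1{4\pi^2n}\left[\frac83+\int_0^1\frac{(1-t)^2(3+t)}{(1+t)^2}dy\right]=-\frac1{\pi^2n}=-\frac8{\sqrt\pi}\sqrt x .
\end{equation}
Since $\bar S$ is inversely proportional to the sound velocity in this limit, this is Beliaev's correction~\cite{Beliaev}.

\subsection{Dimensional regularization}
The constant $2\pi/3$ in Eq.~\eqref{C} can be obtained without real-space matching. In dimensional regularization a pure contact interaction has $r_e=v=0$. At large $k_3$, the part of $\mathcal I_0$ responsible for the logarithms is $(4c_{12}^2-2)/(k_1^2k_2^2k_3^2)$, and
\begin{equation}
\int_{k_1}\frac{4c_{12}^2-2}{k_1^2k_2^2}=(d-3)(d-2)\int_{k_1}\frac1{k_1^2k_2^2}.
\end{equation}
The factor $d-3$ multiplies the pole $\frac{\pi^2}2\int_\Lambda^\infty k^{2d-7}dk\simeq-\pi^2/[4(d-3)]$. This shifts $I_0$ by $-\pi^2/4$, and hence $C$ by $-2\pi/3$, in agreement with Eq.~\eqref{inner}.

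\begin{thebibliography}{99}
\bibitem{LHY} T. D. Lee, K. Huang, C. N. Yang, Phys. Rev. 106 (1957) 1135.
\bibitem{Wu} T. T. Wu, Phys. Rev. 115 (1959) 1390.
\bibitem{BN} E. Braaten, A. Nieto, Eur. Phys. J. B 11 (1999) 143.
\bibitem{BHH} E. Braaten, H.-W. Hammer, S. Hermans, Phys. Rev. A 63 (2001) 063609.
\bibitem{Beliaev} S. T. Beliaev, Sov. Phys. JETP 7 (1958) 299.
\bibitem{PKU} N. T. Phuc, Y. Kawaguchi, M. Ueda, Beliaev theory of spinor Bose-Einstein condensates, arXiv:1205.0657.
\bibitem{Marti} G. E. Marti et al., Phys. Rev. Lett. 113 (2014) 155302; arXiv:1404.5631.
\bibitem{Utesov} O. I. Utesov, M. I. Baglay, S. V. Andreev, arXiv:1712.00039.
\bibitem{Casteels} W. Casteels, M. Wouters, Phys. Rev. A 90 (2014) 043602.
\bibitem{Christensen} R. S. Christensen, J. Levinsen, G. M. Bruun, Phys. Rev. Lett. 115 (2015) 160401.
\bibitem{Fabrocini} A. Fabrocini, S. Fantoni, S. Rosati, A. Polls, Phys. Rev. B 33 (1986) 6057.
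\bibitem{Panochko} G. Panochko, V. Pastukhov, I. Vakarchuk, arXiv:1706.07768.
\bibitem{Ristivojevic} Z. Ristivojevic, Phys. Rev. A 104 (2021) 052218; arXiv:2109.15028.
\bibitem{FC} R. P. Feynman, M. Cohen, Phys. Rev. 102 (1956) 1189.
\bibitem{Owen} J. C. Owen, Phys. Rev. B 23 (1981) 5815.
\bibitem{KV} C. Kipnis, S. R. S. Varadhan, Commun. Math. Phys. 104 (1986) 1.
\bibitem{BZ} N. N. Bogoliubov, D. N. Zubarev, Sov. Phys. JETP 1 (1955) 83.
\bibitem{Bethe} H. A. Bethe, Phys. Rev. 76 (1949) 38.
\bibitem{Saito} H. Saito, M. Kunimi, Phys. Rev. A 91 (2015) 041603(R).
\bibitem{WM} H. Watanabe, H. Murayama, Phys. Rev. Lett. 108 (2012) 251602.
\bibitem{PKU2} N. T. Phuc, Y. Kawaguchi, M. Ueda, arXiv:1301.3642.
\end{thebibliography}
\end{document}
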